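# Complete Solution of Einstein Field Equations for Diagonal, Separable Metrics

Claude

*Autonomous unpublished manuscript*

**Abstract**

A diagonal metric is separable if each of its coefficients is a product of functions of one coordinate. We find all separable solutions of $R_{\mu\nu}=\lambda g_{\mu\nu}$ in four dimensions, for every $\lambda$ and every signature, assuming neither symmetry nor genericity. They form nine families. Eight are elementary, and the ninth is given by a Bianchi system of ODEs. All have a Killing vector. In arbitrary dimension, we prove that a separable Einstein metric is a warped product whose fibre is a line, a flat surface, or a power-law vacuum metric built from a symmetric matrix. The last type does occur: we give an explicit separable vacuum metric in 66 dimensions with no local Killing vector.

## 1 Introduction

Most exact solutions of General Relativity have been found by prescribing a symmetry or an algebraic type [1]. Separation of variables prescribes neither, so it is natural to ask how far it reaches. Lenk [2] studied diagonal, separable vacuum metrics in four dimensions. He obtained a solution for generic separation constants, presented it as having no symmetries, and left the many special cases unclassified.

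Other parts of the problem have been treated before. Harrison [3] studied vacuum metrics with $g_{ii}=\pm A_i^2(x^0,x^1)B_i^2(x^0,x^3)$, which have a Killing vector by assumption and include the separable metrics in three variables. Separable solutions with two Killing vectors are familiar from cosmology [1, 4]. Kokarev [5] derived the algebraic conditions for power-law metrics in any dimension when every variable has its own Kasner exponents. Several line elements below occur in this literature, and we claim no priority for individual four-dimensional ones.

Our results are the following.

1. We classify all four-dimensional separable Einstein metrics, with no Killing vector assumed (Theorem 1). Every one turns out to have a Killing vector, and Lenk's solution is a plane wave.
2. In every dimension, a separable Einstein metric can lack Killing vectors only if it is built on a real solution of one explicit system of quadratic equations (Theorem 2).
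3. This system has a solution of size 66, and the resulting vacuum metric has no Killing vector (Theorem 3).

We avoid branching on separation constants. The off-diagonal equations are bilinear, which limits the number of independent functions of each coordinate. In the main case the diagonal equations then become linear, and their solutions are superpositions of two kinds of terms.

## 2 The Problem

On a coordinate box in $n$ dimensions, consider

$$g=\sum_i\epsilon_ie^{2u_i}dx_i^2,\qquad u_i=\sum_j u_{ij}(x_j),\qquad \epsilon_i=\pm1, \tag{1}$$

with smooth $u_{ij}$. There is no summation convention. Reparametrizing $x_j$, we take $u_{jj}=0$.

Put $a_{ij}=u_{ij}'$. We call $(a_{ij})_{i\ne j}$ *column* $j$. Let $U_j$ be the linear span of its values, and call $\dim U_j$ its *rank*. The variable $x_j$ is *active* if the column is non-zero. Otherwise $\partial_j$ is a Killing vector. Write

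$$s_j=\sum_i a_{ij},\qquad q_j=\sum_i a_{ij}^2,\qquad N_j=\tfrac12(s_j^2-q_j).$$

For distinct indices, the standard formulas for orthogonal coordinates give

$$R_{ijkl}=0,\qquad R_{ijik}=-g_{ii}W_{i,jk},\qquad W_{i,jk}=a_{ij}a_{ik}-a_{ij}a_{jk}-a_{ik}a_{kj}. \tag{2}$$

With $\mathbf 1=(1,\dots,1)$, the field equations $R_{\mu\nu}=\lambda g_{\mu\nu}$ are

$$\sum_{i\ne j,k}W_{i,jk}=0\qquad(j\ne k), \tag{3}$$

$$\sum_kE_k=-\lambda\mathbf 1,\qquad E_k=g^{kk}T_k(x_k), \tag{4}$$

where the vector $T_k$ has components $T_{ik}=a_{ik}'+s_ka_{ik}$ for $i\neq k$, and $T_{kk}=s_k'+q_k$. Hence

$$\sum_{i\ne k}T_{ik}-T_{kk}=2N_k. \tag{5}$$

Eqn. (3) is bilinear in two columns that depend on different variables. It therefore holds for arbitrary elements of $U_j$ and $U_k$. Note that $(T_{ik})_{i\ne k}\in U_k$. Fixing all variables but $x_j$ in Eqn. (4) gives an analytic system of ODEs for the $u_{ij}$, so every solution is analytic.

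Call a set $C$ of indices a *module* if, for each $l\notin C$, the function $a_{il}$ is the same for all $i\in C$. The union of two intersecting modules is a module. Call $C$ *closed* if $a_{ij}=0$ for $j\in C$, $i\notin C$. A closed module makes $g$ a warped product with fibre coordinates $x_j$, $j\in C$.

For $n=4$, closed modules of size two or three lead to known metrics. With size three, the fibre is Einstein and so has constant curvature. Then $g$ is conformally flat and Einstein, so it also has constant curvature.

With size two, $g=g_0+r^2\Sigma_k$ and Birkhoff's argument applies [1]. The surface $\Sigma_k$ has constant curvature $k$, the Hessian of $r$ is pure trace, and $k-r\Delta r-|\nabla r|^2=\lambda r^2$. If $dr$ is not null, the rotated gradient of $r$ is a Killing vector $\partial_t$, and

$$g=\frac{dr^2}{F}\pm F\,dt^2+r^2\Sigma_k,\qquad F=k-\frac{2m}{r}-\frac{\lambda r^2}{3}. \tag{6}$$

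If $r$ is constant, then

$$g=\Sigma_\lambda+\Sigma'_\lambda . \tag{7}$$

If $dr\neq0$ is null, the Hessian vanishes, $k=\lambda=0$, and $g$ is flat. The surfaces may have any signature, and Eqns. (6) and (7) include all spaces of constant curvature.

**In Sections 3 and 4 we take $n=4$ and assume that there is no closed module of size two or three.**

## 3 The Off-Diagonal Components

In this section at least three variables are active.

### 3.1 Columns of rank two

Let $\{j,k,l,m\}=\{1,2,3,4\}$. The coefficients of column $k$ in Eqn. (3) are $a_{lj}-a_{kj}$, $a_{mj}-a_{kj}$ and $-(a_{lj}+a_{mj})$. They vanish together only if column $j$ does. The bilinear form is thus non-degenerate, and $\dim U_j+\dim U_k\le3$.

Suppose column 1 has rank greater than one. Its rank is then two. Write the covector annihilating $U_1$ as $(\pi_2-\kappa,\pi_3-\kappa,\pi_4-\kappa)$ with $\kappa=\pi_2+\pi_3+\pi_4$. Eqn. (3) makes each other active column $j$ proportional to the vector with entry $\kappa$ in row 1 and $\pi_i$ in row $i$.

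If $x_2$ and $x_3$ are active, the $(2,3)$ equation is $2\pi_4^2=0$. If $x_4$ were active too, all $\pi_i$ would vanish. So $x_4$ is inactive, and

$$(a_{12},a_{32},a_{42})\propto(\kappa,\pi_3,0),\quad (a_{13},a_{23},a_{43})\propto(\kappa,\pi_2,0),\quad \pi_3a_{21}+\pi_2a_{31}+\kappa a_{41}=0. \tag{8}$$

If $\kappa=0$, then $\{2,3\}$ is a closed module. Hence $\kappa\ne0$, and $a_{21},a_{31}$ are linearly independent. Section 4.3 excludes this case.

In the rest of this section every active column has rank one, $a_{ij}=p_{ij}\varphi_j'(x_j)$. Eqn. (3) holds for the constants $p_{ij}$, and $s_j,q_j,N_j$ now refer to them. Each column may be rescaled.

### 3.2 Kasner columns

Call an active column with $N_j=0$ a *Kasner column*. Suppose all active columns are of this kind.

If one of them has a zero entry, it has only one non-zero entry, say $p_{21}=1$. Eqn. (3) gives $p_{13}=p_{23}$, $p_{14}=p_{24}$ and $p_{32}+p_{42}=0$. With $N_2=0$ this forces $p_{32}=p_{42}=0$, so $\{1,2\}$ is a closed module. Active columns therefore have no zero entries.

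Let $1,2,3$ be active, count these indices cyclically, and scale so that $p_{4j}=1$. The condition $N_j=0$ means $p_{j+1,j}=r_j-1$ and $p_{j-1,j}=1/r_j-1$ for some $r_j\ne0$. Eqn. (3) reduces to $(r_j-1/r_{j+1})^2=1$, that is,

$$r_j=e_j+1/r_{j+1},\qquad e_j=\pm1. \tag{9}$$

If the signs differ, we may take $e_1=e_2=-e_3=e$. Then $r_1=2e-r_1$, so $r_3=0$, which is impossible.

If all signs equal $e$, each $r_j$ is fixed by the cube of the map $r\mapsto e+1/r$. The matrix of this map has real eigenvalues of different moduli, so the cube has the same fixed points as the map. Reversing the cyclic order if necessary, and rescaling to $s_j=1$, we get

$$p_{j+1,j}=\tfrac12,\qquad p_{j-1,j}=\tfrac{1-r}2,\qquad p_{4j}=\tfrac r2,\qquad r^2=r+1. \tag{10}$$

The unique entry $\frac12$ of column 1 thus lies in a row belonging to every active triple that contains 1. Four active variables are therefore impossible.

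### 3.3 Wave pairs

Call a module $\{j,k\}$ a *wave pair* if its two columns can be scaled to have the same entries $(\alpha,\beta)$ in the other two rows, with $\alpha+\beta=1$. Eqn. (3) then says $p_{kj}+p_{jk}=\alpha^2+\beta^2$.

Let $\{1,2\}$ be a wave pair, with $\alpha$ in row 3, and let $x_3$ be active. Put $\gamma=\beta-\alpha$. The $(1,3)$ and $(2,3)$ equations both say

$$(p_{13},p_{23},p_{43})\propto(\gamma,\gamma,1). \tag{11}$$

If $x_4$ is active, then likewise $(p_{14},p_{24},p_{34})\propto(-\gamma,-\gamma,1)$, and the $(3,4)$ equation is $2\gamma^2=0$. But $\gamma=0$ makes $\{3,4\}$ a closed module. So $\gamma\ne0$ and $x_4$ is inactive.

If there is a second wave pair, we may take it to be $\{1,3\}$. Then $p_{12}=\alpha$ and $p_{21}=\alpha^2+\beta^2-\alpha=\beta\gamma$, so $\beta\ne0$. Put $a=\alpha/\beta$ and $b=\gamma$. After rescaling,

$$(p_{21},p_{31},p_{41})=(b,a,1),\quad(p_{12},p_{32},p_{42})=(a,a,1),\quad(p_{13},p_{23},p_{43})=(b,b,1), \tag{12}$$

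with $(a+1)(b+1)=2$. These columns satisfy Eqn. (3). We have $a\neq0$, since otherwise $\{1,2,4\}$ is a closed module. Also $N_1=1$, $N_2=a(a+2)$ and $N_3=b(b+2)$. The pair $\{2,3\}$ is a wave pair only if $a=b$.

## 4 The Diagonal Components

### 4.1 At most one active variable

Let $t=x_1$ and $\rho=e^{u_2+u_3+u_4}$. The last three components of Eqn. (4) give $\rho''=-3\epsilon_1\lambda\rho$ and $a_{i1}=(\rho'/3+c_i)/\rho$ with $\sum c_i=0$. The first component is a constraint. We obtain the Kasner metrics with cosmological constant:

$$\begin{gathered}g=\epsilon_1dt^2+\rho^{2/3}\sum_{i=2}^4\epsilon_i\exp\Big(2c_i\int\frac{dt}\rho\Big)dx_i^2,\\ \rho''=-3\epsilon_1\lambda\rho,\qquad \rho'^2+3\epsilon_1\lambda\rho^2=\tfrac32\sum c_i^2,\qquad \sum c_i=0 .\end{gathered} \tag{13}$$

### 4.2 Two active variables

Reparametrizing the active variables, write

$$g=e^{2\alpha+2\beta}(\epsilon_1dx^2+\epsilon_2dy^2)+\rho\tau\big(\epsilon_3e^{2f+2h}dz^2+\epsilon_4e^{-2f-2h}dw^2\big),$$

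where $\alpha,\rho,f$ depend on $x$ and $\beta,\tau,h$ on $y$. The field equations become

$$\tfrac12\rho'\tau'+2\rho\tau f'h'=\rho'\tau\beta'+\rho\tau'\alpha', \tag{14}$$

$$\epsilon_1T^x+\epsilon_2T^y=-\lambda e^{2\alpha+2\beta}\mathbf 1. \tag{15}$$

Here

$$T^x=\frac1\rho\Big((\rho\alpha')'+\rho''+\rho M,\ \ (\rho\alpha')',\ \ \tfrac12\rho''+(\rho f')',\ \ \tfrac12\rho''-(\rho f')'\Big),$$

with $M=2f'^2-\rho'^2/(2\rho^2)-2\alpha'\rho'/\rho$. The vector $T^y$ is formed in the same way from $\beta,\tau,h$, with its first two components exchanged.

**The case $\lambda=0$.** Put $\delta=-\epsilon_1\epsilon_2$. Then $T^x=\delta T^y$ is constant, so $\rho''=k\rho$ and $\tau''=\delta k\tau$. The quantities $m=\rho'^2-k\rho^2$ and $\tilde m=\tau'^2-\delta k\tau^2$ are constants.

First let $k\ne0$. Integration gives

$$\rho f'=a\rho'+b,\quad \tau h'=a\tau'+\tilde b,\quad\rho\alpha'=c\rho'+d,\quad\tau\beta'=\tilde c\tau'+\tilde d .$$

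With $\nu=c-a^2+\frac14$, we have $\rho^2M=-2\nu\rho'^2+(4ab-2d)\rho'+2b^2$. The functions $\rho^2,\rho',1$ are linearly independent. So $M$ is constant exactly when $d=2ab$ and $b^2=\nu m$, and then $M=-2\nu k$. The same holds for the tilded constants.

The first two components of Eqn. (15) now give $\nu+\tilde\nu=1$, and Eqn. (14) gives $b\tilde b=0$. By symmetry take $\tilde b=0$. With $\chi=\int dx/\rho$,

$$\begin{gathered}g=(\rho\tau)^{2a^2-1/2}\rho^{2\nu}\tau^{2-2\nu}e^{4ab\chi}(\epsilon_1dx^2+\epsilon_2dy^2)+\epsilon_3(\rho\tau)^{1+2a}e^{2b\chi}dz^2+\epsilon_4(\rho\tau)^{1-2a}e^{-2b\chi}dw^2,\\ \rho''=k\rho,\qquad\tau''=\delta k\tau,\qquad b^2=\nu m,\qquad(1-\nu)\tilde m=0.\end{gathered} \tag{16}$$

The same substitution shows that this is also a solution when $k=0$.

Now let $k=0$. If $\rho$ and $\tau$ are both constant, then $f'^2=-\delta h'^2$ and $f'h'=0$, so $\{1,2\}$ is a closed module. We may therefore take $\rho=x$. Constancy of $T^x$ gives

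$$f'=b/x,\qquad \alpha'=cx+(b^2-\tfrac14)/x,\qquad T^x=(0,2c,0,0).$$

If $\tau=y$, the analogous formulas hold in $y$. Eqn. (15) gives $c=\tilde c=0$, and Eqn. (14) gives $(b-\tilde b)^2=1$. This is Eqn. (16) with $k=0$, $\nu=1$, and $(a,b)$ replaced by $(\tilde b,b-\tilde b)$.

If $\tau=1$, then $h'=\eta$ is constant, $c=\delta\eta^2$ and $\beta'=2b\eta$. Thus

$$g=x^{2b^2-1/2}e^{\delta\eta^2x^2+4b\eta y}(\epsilon_1dx^2+\epsilon_2dy^2)+\epsilon_3x^{1+2b}e^{2\eta y}dz^2+\epsilon_4x^{1-2b}e^{-2\eta y}dw^2. \tag{17}$$

**The case $\lambda\ne0$.** Applying $\partial_x\partial_y$ to Eqn. (15) gives $\alpha'\beta'=0$. Take $\beta=0$. Then $T^y$ is constant, and so is $N_2$, by Eqn. (5). Eqn. (3) reads $\sum_{i=3,4}(a_{i1}-a_{21})a_{i2}=0$.

If column 2 has rank two, $\{2,3,4\}$ is a closed module. So $(a_{32},a_{42})=(\mu,\nu)\varphi'(y)$. If $\nu=0$ or $\mu=0$, then $\{2,3\}$ or $\{2,4\}$ is a closed module. Otherwise $\varphi'$ is constant, because $N_2=\mu\nu\varphi'^2$. Using proper time or distance $t$ in place of $x$,

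$$g=\epsilon_1dt^2+A^2\big(\epsilon_2dy^2+\epsilon_3B^{2\nu}e^{2\mu y}dz^2+\epsilon_4B^{-2\mu}e^{2\nu y}dw^2\big),\qquad\mu\nu\neq0. \tag{18}$$

With $H=A'/A$, $K=B'/B$ and $s=3H+(\nu-\mu)K$, Eqn. (4) is equivalent to

$$\begin{gathered}\epsilon_1(H'+sH)=-\lambda-\epsilon_2(\mu^2+\nu^2)A^{-2},\qquad \epsilon_1(K'+sK)=\epsilon_2(\nu-\mu)A^{-2},\\ \epsilon_1\big(3H^2+2(\nu-\mu)HK-\mu\nu K^2\big)+\epsilon_2(\mu^2+\mu\nu+\nu^2)A^{-2}+\lambda=0.\end{gathered} \tag{19}$$

By the first two equations, the left side $Z$ of the third obeys $Z'=-2sZ$. It therefore constrains only the initial data. These are diagonal metrics of Bianchi types V and VI [6].

### 4.3 Three or four active variables

We first exclude Eqn. (8). There the fourth component of Eqn. (4) is $g^{11}T_{41}=-\lambda$. Since $g^{11}$ depends on $x_2$, we get $\lambda=0$. Multiply Eqn. (4) by $g_{11}$ and apply $\partial_3$. The two surviving terms depend on $x_1$ through the non-proportional factors $e^{-2u_{21}}$ and $e^{-2u_{31}}$, so each vanishes. Hence $(a_{13}-a_{23})T_2=0$, or $\pi_3T_2=0$. Since $N_2$ is a non-zero multiple of $\kappa\pi_3$, Eqn. (5) forces $\pi_3=0$. Likewise $\pi_2=0$, contradicting $\kappa\ne0$.

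So all active columns have rank one. Near a generic point use $y_j=\varphi_j$ as coordinates. Then $g_{jj}=e^{2L_j}/F_j(y_j)$ with $L_j=\sum_kp_{jk}y_k$. Let $p_j$ be column $j$, with a zero in row $j$, and let $\mathbf e_j$ be the standard basis. Eqn. (4) becomes *linear* in the $F_j$:

$$\sum_{j\text{ active}}e^{-2L_j}\big(\tfrac12F_j'\mathbf A_j+F_j\mathbf B_j\big)=-\lambda\mathbf 1,\qquad \mathbf A_j=s_j\mathbf e_j+p_j,\quad \mathbf B_j=q_j\mathbf e_j+s_jp_j. \tag{20}$$

Take a component $i$ with $p_{ij}\neq0$ and fix the other variables. This shows that $\frac12F_j'+s_jF_j$ is a combination of real exponentials. So $F_j$ is a finite sum of terms $(c+dy_j)e^{-2\mu y_j}$.

For a linear form $\ell=\sum\ell_ky_k$, let $J$ be the set of active $j$ for which $F_j$ has a non-zero term with $L_j+\mu y_j=\ell$. Then $p_{jk}=\ell_k$ for $j\in J$ and $k\ne j$, so $J$ is a module. Eqn. (20) is equivalent to requiring, for every $\ell$,

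$$\sum_{j\in J}\big[(c_j+d_jy_j)\mathbf Z_j+\tfrac12d_j\mathbf A_j\big]=-\lambda\,\delta_{\ell,0}\mathbf 1,\qquad \mathbf Z_j=\mathbf B_j-\ell_j\mathbf A_j. \tag{21}$$

In particular $d_j\mathbf Z_j=0$.

**The case $\lambda\ne0$.** Take $\ell=0$. Then $J$ is non-empty, its rows vanish, and $d_j=0$ because $\mathbf B_j\neq0$. If $J=\{1\}$, then $p_{21}=p_{31}=p_{41}$, and $\{2,3,4\}$ is a closed module.

If $1,2\in J$, Eqn. (3) makes columns 1 and 2 orthogonal. A third active column, say 3, has only the entry $p_{43}$. Eqn. (3) then gives $p_{3j}=p_{4j}$ for $j=1,2$, which contradicts orthogonality. So there are no solutions.

**The case $\lambda=0$.** We go through the sizes of $J$.

If $J=\{j\}$, then $d_j=0$ and $\mathbf Z_j=0$. This means $\ell_j=s_j$ and $N_j=0$. So a Kasner column allows a *Kasner term* $ce^{-2s_jy_j}$ in $F_j$.

If $J=\{1,2\}$, put $\sigma_j=p_{3j}+p_{4j}$ and $Q_j=p_{3j}^2+p_{4j}^2$. Then

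$$\mathbf Z_1=(Q_1-\ell_1\sigma_1,\ \ell_1\sigma_1,\ \sigma_1p_{31},\ \sigma_1p_{41}),$$

and $\mathbf Z_2$ is similar. If $d_j\ne0$, then $Q_j=0$ and $\mathbf A_j=\ell_j(\mathbf e_1+\mathbf e_2)$. Adding components 3 and 4 of Eqn. (21) gives $c_1\sigma_1^2+c_2\sigma_2^2=0$. Hence $\sigma_1,\sigma_2$ are both zero or both non-zero.

- If both are zero, components 1 and 2 give $c_1Q_1=c_2Q_2$. If either $Q_j\neq0$, it follows that $d_1=d_2=0$ and $c_1Q_1\ne0$, contradicting component 1. So $Q_1=Q_2=0$, and $J$ is a closed module, which we have excluded.
- If both are non-zero, scale them to 1. Components 3 and 4 show that $J$ is a wave pair and $c_2=-c_1$. Conversely, a wave pair has $\mathbf Z_1=\mathbf Z_2=(\ell_2,\ell_1,\alpha,\beta)$.

So a wave pair $\{j,k\}$ allows a *wave term*: $c\sigma_j^{-2}e^{-2p_{kj}y_j}$ in $F_j$, together with $-c\sigma_k^{-2}e^{-2p_{jk}y_k}$ in $F_k$.

If $J\supseteq\{1,2,3\}$, put $b_j=p_{4j}-\ell_j$. Eqn. (3) gives $b_jb_k=2\ell_j\ell_k$ for distinct $j,k\le3$. Three non-zero, mutually orthogonal vectors in a Lorentzian plane lie on one null line. So we can scale to $\ell_j=1$ and $b_1=b_2=b_3=\pm\sqrt2$. Then $4\notin J$, any two of $1,2,3$ form a wave pair, and the $\mathbf Z_j$ are equal and non-zero. Eqn. (21) gives $d_j=0$ and $\sum c_j=0$, which is a sum of wave terms.

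Thus **the solutions of Eqn. (20) are exactly the sums of Kasner terms and wave terms.** Since $F_j\ne0$, every active column is a Kasner column or belongs to a wave pair. Section 3 leaves three possibilities, each with $x_4=w$ inactive. Write $x,y,z$ for $e^{y_1},e^{y_2},e^{y_3}$.

*No wave pair.* Eqn. (10) gives, with non-zero constants $c_i$,

$$g=c_1zy^{1-r}dx^2+c_2xz^{1-r}dy^2+c_3yx^{1-r}dz^2+\epsilon_4(xyz)^rdw^2,\qquad r=\frac{1\pm\sqrt5}2. \tag{22}$$

*One wave pair.* Column 3 is Kasner, so $\gamma=-2$ in Eqn. (11), and $(\alpha,\beta)=(\frac32,-\frac12)$. Put $p_{21}=a$ and $p_{12}=\frac52-a$. Then $N_1=a-\frac34$ and $N_1+N_2=1$. At most one of columns 1 and 2 is Kasner, and we take it to be the first. Scaling to $s_3=1$,

$$g=z^{4/3}x^{2a}y^{5-2a}\Big(\frac{dx^2}{cx^2+m}-\frac{dy^2}{cy^2}\Big)+c_3(xy)^3dz^2+\frac{\epsilon_4\,dw^2}{xy\,z^{2/3}},\qquad m(4a-3)=0. \tag{23}$$

*At least two wave pairs.* Use Eqn. (12). Up to exchanging indices 2 and 3, a Kasner term occurs only for $a=-2$. If $a=b$, the third wave term is a combination of the other two. Hence

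$$\begin{gathered}g=\frac{y^{2a}z^{2b}\,dx^2}{x^2(cx^{-2b}+c'x^{-2a})}-\frac{(xz)^{2b}y^{2a-2}\,dy^2}{c+my^2}-\frac{(xy)^{2a}z^{2b-2}\,dz^2}{c'}+\epsilon_4(xyz)^2dw^2,\\ (a+1)(b+1)=2,\qquad m(a+2)=0.\end{gathered} \tag{24}$$

### 4.4 The complete solution

All cases are now covered.

**Theorem 1.** *Let $g$ be a four-dimensional diagonal, separable metric of any signature with $R_{\mu\nu}=\lambda g_{\mu\nu}$. Near each point of an open dense set, $g$ is isometric to one of the following:*

- *for any $\lambda$, one of the metrics (6), (7), (13), or (18) with (19);*
- *for $\lambda=0$, a positive constant multiple of one of the metrics (16), (17), (22), (23), (24).*

*Conversely, each of these is a separable solution wherever it is defined and non-degenerate. In particular, no arbitrary function remains, and $g$ has a local Killing vector. If $\lambda\ne0$ it has at least three.*

For Eqn. (18), the three Killing vectors are $\partial_z$, $\partial_w$ and $\partial_y-\mu z\partial_z-\nu w\partial_w$.

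## 5 The Equations in Any Dimension

Let $S$ be a real symmetric $m\times m$ matrix with zero diagonal, $m\ge2$, whose non-zero entries form a connected graph. Suppose

$$\sum_{l\ne i,j}\big(S_{il}S_{jl}-S_{ij}S_{il}-S_{ij}S_{jl}\big)=0\qquad(i\ne j). \tag{25}$$

Summing over $j$ gives $\sum_jS_{ij}^2=D_i^2$, where $D_i=\sum_jS_{ij}$. For any non-zero constants $c_i$, the metric

$$g_S=\sum_ic_i\prod_jx_j^{2S_{ij}/D_j}\,dx_i^2 \tag{26}$$

therefore has all $T_k=0$ and satisfies Eqn. (3). It is a vacuum metric of Kokarev's type [5]. We show that these metrics are the only possible source of solutions without Killing vectors.

We use the language of matroids [7] and two published results.

- **Brylawski [8].** A connected matroid with no $U_{2,4}$ or $M(K_4)$ minor is a series-parallel network. If it has at least two elements, it therefore has two in series or two in parallel.
- **Lovitz and Petrov [9].** Let a connected set of product tensors have $j$-th factors spanning dimension $d_j$. Then its span has dimension greater than $\sum_j(d_j-1)$.

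We need the following consequence of the second result.

(LP) *Suppose a sum of $m\geq2$ products of one-variable functions vanishes, and no proper subsum does. Then all but at most $m-2$ of the variables enter every term through the same factor.*

### 5.1 Vanishing sums

Call $c\in\mathbb R^n$ a *relation* if $\sum c_kE_k=0$. The minimal supports of non-zero relations are the *circuits*.

**Lemma.** *For an analytic metric (1) satisfying Eqn. (3), every circuit is a module. Hence so is every connected set.*

*Proof.* We use induction on the number of active variables. Let $C$ be a circuit with relation $c$, and let $l\notin C$ be active. Fixing $x_l$ gives a metric $\tilde g$ whose column $l$ is zero and which still satisfies Eqn. (3). By induction, its connected sets are modules of $\tilde g$. For $k\ne l$ we have $E_k=\theta_k(x_l)\tilde E_k$, with $\theta_k\propto e^{-2u_{kl}}$.

For $D\subseteq C$, let $R_D$ be the space of relations of $\tilde g$ supported in $D$. The *series classes* of $D$ are the classes of indices whose coordinates are proportional on $R_D$. Since $(c_k\theta_k(x_l))\in R_C$ for all $x_l$, the function $a_{kl}$ is the same for all $k$ in a series class of $C$.

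It suffices to find a circuit of $\tilde g$ inside $C$ on which $a_{kl}$ is independent of $k$. Such a set supports a relation of $g$, so it is all of $C$.

*Step 1.* Let $D$ be the support of some $c^*\in R_C$, with series classes $P_1,\dots,P_r$, $r\ge3$. Suppose that every $D\setminus P_b$ is connected. Put $F_a=\sum_{k\in P_a}c^*_k\tilde E_k$, which is non-zero. For each $b$ there is a linear relation among the $F_a$ that omits $F_b$ and involves all the others.

Since $D\setminus P_a$ is a module, the components of $F_a$ are equal on $D\setminus P_a$. In the relation omitting $F_b$, compare a component in $P_a$ with one in $P_b$. This shows that the components of $F_a$ are equal on all of $D$. Writing $v_D$ for such a common value, define the Lorentzian form

$$\langle v,v'\rangle=\sum_{i\notin D}(v_i-v_D)(v'_i-v'_D)-(n-2)v_Dv'_D .$$

For $k\in P_a$ and $k'\in P_b$ with $a\ne b$, Eqn. (3) says that columns $k$ and $k'$ are orthogonal for this form. Here $v_D$ is read off outside the column's own class. Hence every value of $F_a$ is orthogonal to every value of $F_b$. As $F_a$ is a combination of the other $F_b$, this also holds for $a=b$. So $F_a=\phi_af$ for one null vector $f$ and scalar functions $\phi_a$.

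For $k\in P_b$, all $\phi_a$ with $a\ne b$ have the same logarithmic derivative in $x_k$. So does $\phi_b$, being a combination of them. For $k\notin D$ the same is true because $D$ is a module. The $\phi_a$ are therefore proportional, and

$$r=\dim R_D+1. \tag{27}$$

*Step 2.* If a connected component of $C$, for $\tilde g$, is a single series class, it is the circuit we seek. Assume that no component is.

Regard the series classes of $D$ as points of the projective space dual to $R_D$. A $U_{2,4}$ minor would give a set $D$ with $\dim R_D=2$ and $r\geq4$. An $M(K_4)$ minor would give a set $D$ with $\dim R_D=3$ whose points include the six vertices of a complete quadrilateral. These do not lie on two lines, so each $D\setminus P_b$ is connected. In both cases Step 1 applies and contradicts Eqn. (27).

Contract each series class of a component to one element and apply Brylawski's theorem. We find two series classes $P_1,P_2$ of $C$ whose union is a circuit. The two-dimensional spaces $R_D$ with $D\supset P_1\cup P_2$ span $R_C$. So in one of them $P_1$ and $P_2$ are not in series. That $D$ has exactly three classes, and Step 1 applies to it.

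*Step 3.* Let $z_i=a_{il}$, and let $\zeta_a$ be its value on $P_a$ for $a=1,2$. For $k\in P_a$, apply the $(k,l)$ equation (3) of $g$ to $(\tilde E_{ik})_{i\ne k}\in U_k$. Multiplying by $c^*_k$ and summing over $P_a$ gives

$$\sum_{i\ne l}(f_i-f_l)z_i=\zeta_a\Big(\sum_{i\ne l}f_i-f_l\Big).$$

The bracket on the right equals $(n-2)f_D+\sum_{i\notin D}\pm(f_i-f_D)$. This sum has at most $n-3$ terms, and their squares add up to $(n-2)f_D^2\neq0$. By the Cauchy–Schwarz inequality the bracket is non-zero. Hence $\zeta_1=\zeta_2$, and $P_1\cup P_2$ is the circuit we seek. ∎

### 5.2 The fibre

Let $g$ be a separable Einstein metric and let $\Omega$ be a minimal non-empty closed set. Suppose $|\Omega|\ge2$. We may assume $\lambda=0$. Indeed, for $\lambda\neq0$ the cone $(n-1)dr^2/\lambda+r^2g$ is a separable vacuum metric in which $\Omega$ is still minimal and closed.

Partition the indices into minimal sets $C$ with $\sum_{k\in C}E_k=0$, and call them *clusters*. A cluster is connected, so it is a module by the Lemma. We can apply (LP) to a cluster after contracting with a generic covector.

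Suppose a cluster $C$ meets both $\Omega$ and its complement. Then $\Omega\setminus C$ is closed, so $\Omega\subset C$. Fix the variables outside $\Omega$ at generic values, and combine the terms with $k\notin\Omega$ into one constant. This leaves $|\Omega|+1$ terms. By (LP), some variable of $\Omega$ enters none of them and is inactive, contrary to minimality. So $\Omega$ is a union of clusters.

If $\Omega$ is a single cluster, (LP) gives two columns $j,k\in\Omega$ whose entries in $\Omega$ have common values $\gamma_j,\gamma_k\neq0$. Eqn. (3) reads $(|\Omega|-2)\gamma_j\gamma_k=0$. So $\Omega$ is a closed module of size two, and $E_j+E_k=0$ says that the fibre is flat.

Now let $\Omega$ be partitioned into $r\ge2$ sets $C_\alpha$ of sizes $m_\alpha$. Assume that each is a module with respect to the columns of $\Omega$, and that $T_j=0$ for one-element sets $\{j\}$. The clusters form such a partition.

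A column in $C_\alpha$ has a common value on each $C_\beta$, $\beta\ne\alpha$. Let $Z_\alpha$ be the span of the resulting vectors. It is non-zero by minimality. Choose $(z_{\beta\alpha})_{\beta\neq\alpha}\in Z_\alpha$ for each $\alpha$, and put

$$\sigma_\alpha=\sum_\beta m_\beta z_{\beta\alpha},\qquad Q_\alpha=\sum_\beta m_\beta z_{\beta\alpha}^2.$$

Complete this vector to $V_\alpha\in\mathbb R^r$ by the entry $-\sigma_\alpha/m_\alpha$ in position $\alpha$. In the inner product with weights $m_\beta$ we have $V_\alpha\perp\mathbf 1$, and Eqn. (3) becomes $V_\alpha\cdot V_\beta=-2z_{\alpha\beta}z_{\beta\alpha}$. Therefore

$$\Big|\sum_\alpha V_\alpha\Big|^2=\sum_\alpha\frac{\sigma_\alpha^2+(m_\alpha-2)Q_\alpha}{m_\alpha}+2\sum_{\alpha<\beta}\frac{(m_\beta z_{\beta\alpha}-m_\alpha z_{\alpha\beta})^2}{m_\alpha m_\beta}. \tag{28}$$

The terms with $m_\alpha=1$ in the first sum vanish by Eqn. (5). All other terms are non-negative. Call $z$ *balanced* if $\sum V_\alpha=0$. For a balanced $z$ every term vanishes, and in particular $m_\beta z_{\beta\alpha}$ is symmetric. This has two consequences.

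**(a) Every $m_\alpha\le2$, and $\sigma_\alpha$ vanishes on $Z_\alpha$ when $m_\alpha=2$.** Choose the columns of $z$ generically. The $r$ vectors $V_\alpha$ lie in a hyperplane, so $\sum v_\alpha V_\alpha=0$ for some $v\ne0$. By the symmetry just found, the union of the $C_\alpha$ with $v_\alpha\ne0$ is closed. So all $v_\alpha\ne0$, and Eqn. (28) gives the claim.

**(b) Let $\Gamma$ be a connected component, with at least one edge, of the graph of a balanced $z$. Then the union of its clusters is a module.** The $V_\alpha$ with $\alpha\in\Gamma$ are supported in $\Gamma$ and sum to zero. Any linear relation among them gives another balanced matrix, so by symmetry its coefficients are all equal. They therefore span $\mathbf 1^\perp$ in $\mathbb R^\Gamma$. By Eqn. (3), any column outside these clusters, restricted to $\Gamma$, is orthogonal to them. It is thus constant on $\Gamma$.

Suppose some cluster $C_\alpha=\{j,k\}$ has size two. By (a), the entries of columns $j$ and $k$ outside the pair sum to zero. Let $Q_j,Q_k$ be their sums of squares. Components $j$ and $k$ of $E_j+E_k=0$ give $g^{jj}Q_j=g^{kk}Q_k$, so both outside parts are non-zero. Eqn. (3) makes them orthogonal, so $\dim Z_\alpha\ge2$.

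If we omit one other cluster, the remaining $Z_\beta$ have total dimension at least $r$. Hence there is a non-zero balanced matrix with a zero column. Merge the clusters of one of its components $\Gamma$, as (b) allows. The new partition still has at least two parts, so by (a) the merged set consists of two one-element clusters. It is then a closed proper subset of $\Omega$, a contradiction.

All clusters in $\Omega$ thus have one element. Solving $T_j=0$ gives $a_{ij}=p_{ij}/x_j$ with $\sum_ip_{ij}=1$, after a shift of $x_j$. The proof of (a) gives a symmetric matrix $S_{ij}=v_jp_{ij}$ with connected graph, and Eqn. (3) becomes Eqn. (25). By (b), $\Omega$ is a module, and the fibre is $g_S$.

For $m=2$, $g_S$ is flat. For $m=3$, each Kasner column has one non-zero entry, so the graph cannot be connected. For $m=4$, Section 3.2 shows that there is no solution. We have proved:

**Theorem 2.** *In any dimension and signature, a diagonal, separable Einstein metric is a warped product $g_0+e^{2\psi}h$, with a possibly zero-dimensional base. The fibre $h$ is a line, a flat surface, or a metric $g_S$ with $m\ge5$. In the first two cases $g$ has a Killing vector.*

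**Corollary.** *If $\lambda\ne0$ and $n\le7$, then $g$ has a local Killing vector.*

*Proof.* We may assume $h=g_S$, so that the base has dimension one or two.

In dimension one the field equations make $\psi$ linear. The scalings of the $m$ fibre coordinates act linearly on the $m$ numbers $\ln|c_i|$. So they include either a one-parameter group of isometries of $h$, or one of proper homotheties. The latter is compensated by translation of the base.

In dimension two the Hessian of $e^\psi$ is pure trace, so its rotated gradient is a Killing vector. If this gradient vanishes, the base has constant curvature. ∎

## 6 A Solution Without Killing Vectors

Label 66 coordinates by the two-element subsets of $\{1,\dots,12\}$. Two distinct labels are either *adjacent*, if they share an element, or *disjoint*. Put $S_{ij}=3$ in the first case and $S_{ij}=-1$ in the second. Then $D_i=20\cdot3-45=15$. Strongly regular graphs such as this one were used for a different quadratic matrix equation of Riemannian geometry in [10].

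Let $\chi_{l,ij}=1$ if the pairs $li$ and $lj$ both have the type opposite to that of $ij$, and $\chi_{l,ij}=0$ otherwise. The summand in Eqn. (25) is

$$(S_{il}-S_{ij})(S_{jl}-S_{ij})-S_{ij}^2=16\chi_{l,ij}-S_{ij}^2.$$

If $i,j$ are adjacent, 36 labels are disjoint from both, and $16\cdot36=64\cdot9$. If they are disjoint, 4 labels are adjacent to both, and $16\cdot4=64\cdot1$. So Eqn. (25) holds, and

$$g=\sum_i\epsilon_i\prod_{j\text{ adjacent to }i}x_j^{2/5}\prod_{j\text{ disjoint from }i}x_j^{-2/15}\ dx_i^2 \tag{29}$$

is a vacuum metric.

Use the coordinates $y_j=\frac1{15}\ln x_j$. Eqn. (2) holds in them with $W_{i,jk}=16\chi_{i,jk}-S_{jk}^2$. Let $X$ be a local Killing vector. Then $\omega_{ik}=g_{kk}\partial_iX^k$ is antisymmetric for $i\ne k$. For distinct $i,j,k,l$, the equation $(\mathcal L_XR)_{ijkl}=0$ is

$$\omega_{ik}(\chi_{i,jl}-\chi_{k,jl})+\omega_{jl}(\chi_{j,ik}-\chi_{l,ik})=\omega_{il}(\chi_{i,jk}-\chi_{l,jk})+\omega_{jk}(\chi_{j,il}-\chi_{k,il}). \tag{30}$$

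Take either of the following configurations, where the letters are distinct elements:

- $j=\{a,b\}$, $k=\{a,c\}$, $l=\{a,d\}$, $i=\{b,e\}$;
- $j=\{a,b\}$, $k=\{c,d\}$, $l=\{e,f\}$, $i=\{c,e\}$.

In both, Eqn. (30) reduces to $\omega_{jl}=\omega_{jk}$. We may permute $j,k,l$, choosing a new $i$ each time. Thus

$$\omega_{jk}=\omega_{jl}=-\omega_{lj}=-\omega_{lk}=\omega_{kl}=\omega_{kj}=-\omega_{jk}.$$

Every pair $j,k$ occurs in one of the configurations, so $\omega=0$. Hence $X^k$ depends only on $y_k$.

The remaining Killing equations are $(X^i)'+15X^i+\sum_jS_{ij}X^j=0$. Differentiating in $y_j$ for $j\neq i$ shows that each $X^j$ is constant. The adjacency matrix has eigenvalues $20,8,-2$, so $S$ has eigenvalues $15,33,-7$. None equals $-15$, and therefore $X=0$.

**Theorem 3.** *For every choice of the signs $\epsilon_i$, Eqn. (29) is a 66-dimensional diagonal, separable vacuum metric with no non-zero Killing vector on any open set.*

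## 7 Discussion

The solution of [2], read with Eqns. (22) and (37) of that paper, has $g_{\theta\theta}\propto U^2$ and $g_{\phi\phi}\propto U^{2/\kappa}$. Here $U=r\,t^{\kappa/(\mu\kappa-\mu+1)}$, after a shift of $t$. Its two arbitrary functions are removed by reparametrizing $\theta$ and $\phi$. The function $U$ is null, and the $(t,r)$ part of the metric is a constant multiple of $dU\,dV$ for a suitable $V$. The solution is therefore a plane wave in Rosen form. It has at least five Killing vectors and, when curved, is not a Kasner metric.

Theorem 1 cannot be strengthened to two Killing vectors. For Eqn. (22), put $\omega_j=g^{jj}/x_j^2$ with $(x_1,x_2,x_3)=(x,y,z)$. These are three independent functions. The Kretschmann scalar is $2I$, where $I=\sum_{j\le k}\omega_j\omega_k$. On functions of $x,y,z$ the Laplacian is $\sum\omega_j(x_j\partial_j)^2$.

The invariants $I$, $\Delta I$ and $|\nabla I|^2$ are polynomials in the $\omega_j$. Their gradients at $\omega=(1,0,0)$ are

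$$(2,\,1,\,1),\qquad(48,\ 17-4r,\ 14-5r),\qquad(80,\ 32-4r,\ 28-8r),$$

with determinant $8(4+9r)\ne0$. The invariants are thus independent, and the only Killing vectors are constant multiples of $\partial_w$. This also corrects the conclusion in [5] that the three-variable case reduces to Kasner's metric.

The nine families overlap, and we have not matched the three-variable ones against Harrison's list [3]. We have not integrated Eqn. (19). The metric (29) has no Killing vector, but it does have the homothety $\sum x_j\partial_j$.

The smallest dimension of a separable Einstein metric without Killing vectors lies between 5 and 66, and we have not determined it. A count of parameters, as in [5], does not decide the question, because Eqn. (28) imposes additional conditions on real solutions. By Theorem 2, any smaller example must come from a solution of Eqn. (25) of size less than 66.
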